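\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lead}{\operatorname{lt}}
\newcommand{\barr}{\operatorname{bar}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A Weyl group action and a Sch\"utzenberger involution]{A Weyl group action and a Sch\"utzenberger involution for representations of a symmetrizable Kac-Moody algebra}
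\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berenstein, Greenstein and Li conjectured that the involutions which reverse the $\mathfrak{sl}_2$ strings of an integrable highest weight representation of $U_q(\g)$ generate an action of the Weyl group. We prove this for all symmetrizable Kac-Moody algebras and all integrable representations. In finite type, the longest element of this action composed with the Sch\"utzenberger involution preserves weight spaces. Using Tingley's bar-linear substitute for the half twist, we extend this composition to all symmetrizable types, where neither factor need exist. It induces an involution of every highest weight crystal, which agrees with Kashiwara's involution in the stable range.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with Weyl group $W$, and let $V$ be an integrable representation of $U_q(\g)$. For each node $i$ there is a linear involution $\sigma_i$ of $V$ given by
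\begin{equation} \label{sigma}
\sigma_i (F_i^{(k)} v) = F_i^{(l-k)} v \qquad (E_i v=0, \quad l= \langle h_i, \wt v \rangle, \quad 0 \leq k \leq l).
\end{equation}
In the crystal limit the $\sigma_i$ become the generators of Kashiwara's action of $W$ on the crystal \cite{K}. Berenstein, Greenstein and Li \cite[Conjecture 1.2]{BGL} conjectured that, for sums of integrable highest weight modules, no limit is needed. That is, if $s_is_j \in W$ has finite order $m_{ij}$, then
\begin{equation} \label{conj}
(\sigma_i \sigma_j)^{m_{ij}} = 1 \quad \text{on } V.
\end{equation}
They proved this when $m_{ij}=2$, and for modules whose weight spaces of nonzero weight are one dimensional, and they gave evidence for $m_{ij}=3$. We know of no later progress. Here we prove \eqref{conj} for every integrable $V$ (Theorem \ref{main1}). We write $\sigma(w)$ for the resulting action.

In finite type there is one more involution of this kind, the Sch\"utzenberger (or Lusztig) involution $\xi$. It is a rescaling of the half twist $T_{w_0}$, and it underlies the crystal commutor of \cite{HK} and the cactus group action of \cite{BGL}. It moves weights by the longest element $w_0$, so it has no meaning in infinite type. Tingley \cite{T} met the same obstacle in the half twist formula for the $R$-matrix. He traded the half twist for a weight preserving operator, made from the bar involution and a power of $q$ that is quadratic in the weight. He then identified operators by what they do to the leading terms of singular vectors.

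We apply this idea to $\xi$. Once \eqref{conj} is known, $\xi$ is equivalent to the weight preserving involution
\begin{equation} \label{iota}
\iota = \xi \circ \sigma(w_0).
\end{equation}
We give a formula for $\iota$ that does not mention $w_0$, and show that it defines an involution of every irreducible integrable highest weight module, and of its crystal, in every symmetrizable type (Theorem \ref{main2}).

Both theorems come from a family of operators $A_w(z)$, read off from leading terms of singular vectors. At $z=\infty$ one gets the braid group operator $T_w$, and at $z=1$ one gets $\sigma(w)$. The family itself is not new. Up to normalization it is the dynamical Weyl group of Tarasov--Varchenko \cite{TV} and Etingof--Varchenko \cite{EV}, and Proposition \ref{words} and its proof are theirs. We repeat the argument because the exact normalization matters. The new point in Theorem \ref{main1} is that, on a dominant weight space $V(\mu)$, the dynamical Weyl group becomes \eqref{sigma} at the weight dependent parameter $-\rho-\mu/2$. In finite type, the link between $A_{w_0}$ and the operator $Q$ used below also appears in \cite{EV}, and is closely related to the product formula for the extremal projector \cite{KhT}. We are not aware of an earlier construction of $\iota$ in infinite type.

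Section \ref{background} fixes notation and adapts two lemmas from \cite{T}. Section \ref{operators} constructs $A_w(z)$ and a weight preserving substitute $N(z)$ for $A_{w_0}(z)$. The two theorems are proved in Section \ref{main}, and Section \ref{future} lists two remaining questions.

\section{Background} \label{background}

\subsection{Conventions}
We follow \cite{L}, whose coproduct differs from the one in \cite{T}.

$\bullet$ $\g$ has linearly independent simple roots $\alpha_i$ and coroots $h_i$, indexed by a finite set $I$. The weight lattice $P$ contains fundamental weights, whose sum is $\rho$. We have $(\alpha_i,\mu)=d_i\langle h_i,\mu\rangle$ for positive integers $d_i$, and $q_i=q^{d_i}$.

$\bullet$ $\beta \geq 0$ means that $\beta$ is a sum of simple roots, and $\hgt \beta$ is their number. We write $\nu \gg 0$ if all $\langle h_i,\nu\rangle$ are sufficiently large.

$\bullet$ $c(\mu)=(\mu,\mu+2\rho)$. We only need the differences $c(\mu+\beta)-c(\mu)=2(\beta,\mu+\rho)+(\beta,\beta)$, which are even integers. In particular
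\begin{equation} \label{cdiff}
c(\mu)-c(\mu-\alpha_i)=2(\alpha_i,\mu).
\end{equation}

$\bullet$ $U_q(\g)$ is defined over $\bq(q)$. Every representation is the sum of its weight spaces $V(\mu)$, $\mu \in P$, and $K_i$ acts on $V(\mu)$ by $q^{(\alpha_i,\mu)}$. The antipode satisfies $S(F_i)=-F_iK_i$, and
\begin{equation} \label{coproduct}
\Delta E_i=E_i\otimes 1+K_i\otimes E_i, \qquad
\Delta F_i^{(n)}=\sum_{a+b=n} q_i^{ab}\, F_i^{(a)}\otimes F_i^{(b)}K_i^{-a}.
\end{equation}

$\bullet$ $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$ respectively, and $*$ is the anti-automorphism of $U^-$ fixing each $F_i$. By \eqref{cdiff}, if $f\in U^-_{-\beta}$ and $x$ has weight $\mu+\beta$, then
\begin{equation} \label{antipode}
S(f)x=(-1)^{\hgt \beta}q^{(c(\mu+\beta)-c(\mu))/2}f^*x .
\end{equation}

$\bullet$ $M_\nu$ is the Verma module and $V_\nu$ its irreducible quotient. Both have a highest weight vector $v_\nu$, and a bar involution which fixes $v_\nu$, inverts $q$, and commutes with all $E_i$ and $F_i$. A weight vector killed by every $E_i$ is \emph{singular}.

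$\bullet$ For a reduced expression $w=s_{i_r}\cdots s_{i_1}$, we put $\bi=(i_1,\ldots,i_r)$ and $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$. The $\beta_a$ are positive roots.

\subsection{Quoted results} \label{quoted}
We use the following standard facts.

\begin{enumerate}
\item[(F1)] \cite[4.1.2]{L} The quasi-$R$-matrix $\cR=\sum_{\beta\geq0}\cR_\beta$ has $\cR_0=1$ and $\cR_\beta\in U^-_{-\beta}\otimes U^+_\beta$. Up to a sign and a power of $q$, $\cR_\beta$ is the canonical element of Lusztig's bilinear form. It satisfies $\Delta(E_i)\cR=\cR(E_i\otimes1+K_i^{-1}\otimes E_i)$.

\item[(F2)] \cite[6.1]{L} Write $\cR=\sum r^-\otimes r^+$ and $\Omega=\sum S(r^-)r^+$. On a module whose weights are bounded above, the Casimir operator $\Omega q^{c(\wt)}$ commutes with $U_q(\g)$. So it acts on a module of highest weight $\lambda$ by $q^{c(\lambda)}$.

\item[(F3)] \cite[39.3.7]{L} For dominant $\eta$, put $n_a=\langle\beta_a^\vee,\eta+\rho\rangle$. Then $F_w(\eta):=F_{i_r}^{(n_r)}\cdots F_{i_1}^{(n_1)}$ does not depend on the reduced expression of $w$.

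\item[(F4)] \cite[5.2.2, 39.4]{L}, \cite[8.20]{J} In the notation of \eqref{sigma}, the operators $T_i(F_i^{(k)}v)=(-1)^kq_i^{k(l-k+1)}F_i^{(l-k)}v$ satisfy the braid relations. If $w\alpha_i=\alpha_j$, then $T_wF_i=F_jT_w$.

\item[(F5)] \cite[Chapters 14 and 19]{L} $M_\nu$ and $V_\nu$ carry symmetric forms with $(v_\nu,v_\nu)=1$ for which $E_i$ is adjoint to $q_iK_iF_i$. The product form on a tensor product has the same adjunction. The canonical bases of $U^-$ and of $V_\lambda$, for $\lambda$ dominant, are bar invariant bases of the integral forms. Their Gram matrices are congruent to $1$ modulo $q^{-1}\bz[[q^{-1}]]$. The map $*$ permutes the canonical basis of $U^-$, and induces Kashiwara's involution of $B(\infty)$.
\end{enumerate}

The crystal basis $(L(\lambda),B(\lambda))$ of $V_\lambda$ is taken at $q=\infty$. For a weight $\mu$ of $V_\lambda$, put
\begin{equation*}
\omega=\omega(\lambda,\mu)=(-1)^{\hgt(\lambda-\mu)}q^{(c(\lambda)-c(\mu))/2}.
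\end{equation*}

Suppose that $\g$ has finite type, and define $i'$ by $\alpha_{i'}=-w_0\alpha_i$. Then $\xi$ is the linear involution of $V_\lambda$ with $\xi F_i=E_{i'}\xi$, $\xi E_i=F_{i'}\xi$ and $\xi v_\lambda=T_{w_0}v_\lambda$. It permutes the canonical basis \cite[21.1.2]{L}. Writing $w_0=s_{i'}w$, so that $w\alpha_i=\alpha_{i'}$, we get $T_{w_0}F_ix=-q^{(\alpha_i,\wt x)}E_{i'}T_{w_0}x$ from (F4). By \eqref{cdiff} and induction on $\hgt(\lambda-\mu)$, this gives the known relation (compare \cite{KT2})
\begin{equation} \label{halftwist}
T_{w_0}=\omega\,\xi \quad \text{on } V_\lambda(\mu).
\end{equation}

\subsection{Two lemmas on singular vectors} \label{twolemmas}
Fix a dominant weight $\lambda$, put $V=V_\lambda$, and fix a dominant weight $\mu$ of $V$. For any $\nu\in P$, identify the $\nu+\mu$ weight space of $M_\nu\otimes V$ with
\begin{equation*}
\cY=\bigoplus_{0\leq\beta\leq\lambda-\mu}U^-_{-\beta}\otimes V(\mu+\beta).
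\end{equation*}
Write $\Phi_\beta$ for the components of $\Phi\in\cY$. There are two natural maps $\cY\to V(\mu)$. The \emph{leading term} is defined by $\Phi_0=1\otimes\lead(\Phi)$, and $\pi$ is defined by $\pi(f\otimes x)=S(f)x$.

\begin{Definition}
A weight $\nu$ is generic if $c(\nu-\beta)\neq c(\nu)$ and $c(\nu+\mu+\beta)\neq c(\nu+\mu)$ whenever $0<\beta\leq\lambda-\mu$. We put
\begin{equation} \label{z}
\nu'=-\nu-\mu-2\rho, \qquad z_i=q^{(\alpha_i,\,2\nu+2\rho+\mu)},
\end{equation}
and $z^\beta=\prod z_i^{n_i}$ for $\beta=\sum n_i\alpha_i$.
\end{Definition}

The involution $\nu\mapsto\nu'$ inverts $z$ and exchanges the two genericity conditions. All $\nu\gg0$ are generic, and the corresponding points $z$ are Zariski dense. So identities between rational functions of $z$ can be checked on $\nu\gg0$.

The injectivity of $\lead$ in the next lemma is the argument of \cite[Lemma 2.6]{T}.

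\begin{Lemma} \label{leading}
Let $\nu$ be generic. The singular vectors in $\cY$ are exactly the vectors fixed by $\Omega$, and both $\lead$ and $\pi$ map them isomorphically onto $V(\mu)$. Moreover $\ker\pi=\cY\cap\sum_i\operatorname{Im}F_i$.
\end{Lemma}

\begin{proof}
By \eqref{coproduct}, $\pi$ kills $\cY\cap\sum_i\operatorname{Im}F_i$. Also $F_ib\otimes x\equiv b\otimes S(F_i)x$ modulo $\operatorname{Im}F_i$, so every $\Phi$ is congruent to $v_\nu\otimes\pi(\Phi)$. This proves the last claim.

Let $Z \subset M_\nu \otimes V$ be the submodule generated by the weight spaces of weight greater than $\nu+\mu$, so that $Z\cap\cY=\ker\pi$. It has a finite filtration by highest weight modules, with highest weights $\nu+\mu+\beta$ where $0<\beta\leq\lambda-\mu$. Hence $q^{c(\nu+\mu)}$ is not an eigenvalue of the Casimir operator on $Z$. Thus $\Omega-1$ maps $\cY$ into $\ker\pi$ and is invertible there, so $\pi:\ker(\Omega-1)\to V(\mu)$ is bijective. If $\Omega\Phi=\Phi$, then $E_i\Phi\in Z$ has the excluded eigenvalue, and so vanishes. Conversely, $\Omega$ fixes singular vectors.

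It remains to show that $\lead$ is injective on singular vectors. Let $\Phi\neq0$ be singular, and take $\beta$ minimal with $\Phi_\beta\neq0$. Then $(E_i\otimes1)\Phi_\beta=0$ for all $i$, so $M_\nu$ has a nonzero singular vector of weight $\nu-\beta$. By (F2) and genericity, $\beta=0$.
\end{proof}

Let $\Phi^\nu(u)$ be the singular vector with leading term $u$. Let $G$ multiply the $\beta$ summand of $\cY$ by
\begin{equation*}
g_\beta=q^{c(\nu-\beta)-c(\nu)}=z^{-\beta}q^{(\beta,\mu+\beta)}.
\end{equation*}
Part (i) below is Tingley's bar involution on singular vectors \cite[Lemma 3.10]{T}, in our setting. Part (ii) is the corresponding form of his $R$-matrix formula \cite[Theorem 4.1]{T}. It is also a version of the equation of \cite{ABRR}.

\begin{Lemma} \label{gauss}
Let $\nu$ be generic and $\Phi=\Phi^\nu(u)$. Then
\begin{equation*}
\textup{(i)}\ \ (\barr\otimes\barr)(G\Phi)=\Phi^\nu(\bar u), \qquad\qquad \textup{(ii)}\ \ \cR G\Phi=\Phi.
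\end{equation*}
\end{Lemma}

\begin{proof}
The equation $E_i\Phi=0$ says that, for all $\beta$,
\begin{equation*}
(E_i\otimes1)\Phi_{\beta+\alpha_i}+q^{(\alpha_i,\nu-\beta)}(1\otimes E_i)\Phi_\beta=0.
\end{equation*}
By \eqref{cdiff}, $g_{\beta+\alpha_i}=q^{-2(\alpha_i,\nu-\beta)}g_\beta$. So $G\Phi$ is killed by $E_i\otimes1+K_i^{-1}\otimes E_i$. Both $\barr\otimes\barr$ and $\cR$ intertwine this operator with $\Delta(E_i)$. Hence both left hand sides are singular, and we can compare leading terms.
\end{proof}

\section{Constructing the operators $A$ and $N$} \label{operators}

\subsection{Rank one}
In this subsection we fix $i$ and omit it from the notation, so $q$ means $q_i$ and $[y]=(q^y-q^{-y})/(q-q^{-1})$. The weight of a vector means its pairing with $h_i$.

\begin{Definition} \label{Adef}
On the vectors of weight $m\geq0$ in an integrable module, define
\begin{equation*}
A(\zeta)F^{(k)}v=\prod_{r=1}^k\frac{1-\zeta q^{m+2r}}{\zeta-q^{m+2r}}\;F^{(m+k)}v,
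\end{equation*}
where $Ev=0$ and $v$ has weight $m+2k$. We write $A[y]=A(q^{2y+m})$.
\end{Definition}

Comparing with \eqref{sigma} and (F4), we see that
\begin{equation} \label{values}
A(1)=\sigma, \qquad A(\infty)=T, \qquad A[-m-1] \text{ kills } \operatorname{Im}F.
\end{equation}

\begin{Lemma} \label{series}
On vectors of weight $m\geq0$, as rational functions of $q^y$,
\begin{equation*}
A[y]=\sum_{j\geq0}(-1)^j\frac{[y]}{[y-j]}F^{(m+j)}E^{(j)}.
\end{equation*}
In particular $T=\sum_j(-q)^jF^{(m+j)}E^{(j)}$.
\end{Lemma}

\begin{proof}
Apply both sides to $F^{(k)}v$ and divide by $[y]$. Since
\begin{equation*}
F^{(m+j)}E^{(j)}F^{(k)}v=\qbin{m+k+j}{j}\qbin{m+k}{k-j}F^{(m+k)}v,
\end{equation*}
the claim becomes
\begin{equation*}
\frac1{[y]}\prod_{r=1}^k\frac{[y+m+r]}{[r-y]}
=\sum_{j=0}^k\frac{(-1)^j}{[y-j]}\cdot\frac{\prod_{r=1}^k[j+m+r]}{[j]!\,[k-j]!}.
\end{equation*}
Both sides are odd rational functions of $q^y$ which vanish at $0$ and $\infty$. Their only poles are simple poles at $\pm q^j$, $0\leq j\leq k$, and the residues at $q^j$ agree. For the last claim let $q^y\to\infty$.
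\end{proof}

\begin{Lemma} \label{rankone}
Let $u$ have weight $m\geq0$ in an integrable module. Let $v$ be the highest weight vector, of weight $p$, of a $U_q(\mathfrak{sl}_2)$ module $M$, where $E^{p+1}u=0$. Let $\Phi=\sum_{j\leq p}F^{(j)}v\otimes u_j$ be singular of weight $p+m$, with $u_0=u$.
\begin{enumerate}
\item[(i)] If $M$ is a Verma module, the coefficient of $F^{(p+1)}v$ in $F^{(p+m+1)}\Phi$ is $A[p+1]u$.
\item[(ii)] The coefficient of $F^{(p)}v$ in $F^{(p+m)}\Phi$ is $Tu$.
\item[(iii)] If $M$ is irreducible and $y$ is a negative integer, the coefficient of $F^{(p)}v$ in $A[y](v\otimes u)$ is $A[y]u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Solving $E\Phi=0$ gives $u_j=(-1)^jq^{j(p-j+1)}\qbin pj^{-1}E^{(j)}u$. By \eqref{coproduct}, the coefficient of $F^{(n)}v$ in $F^{(n+m)}\Phi$ is therefore
\begin{equation*}
\sum_j(-1)^jq^{j(p+1-n)}\qbin nj\qbin pj^{-1}F^{(m+j)}E^{(j)}u.
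\end{equation*}
Take $n=p+1$ and $n=p$, and use Lemma \ref{series}, to get (i) and (ii). For (iii), note that $E^{(j)}(v\otimes u)=q^{pj}v\otimes E^{(j)}u$. The coefficient of $F^{(p)}v$ in $F^{(p+m+j)}(v\otimes E^{(j)}u)$ is $q^{-pj}F^{(m+j)}E^{(j)}u$. Now apply Lemma \ref{series} in weights $p+m$ and $m$.
\end{proof}

\subsection{Products along reduced words}
Return to the setting of Section \ref{twolemmas}. For a reduced word $\bi$ of $w$, the numbers $m_a=\langle\beta_a^\vee,\mu\rangle$ are nonnegative, because $\mu$ is dominant. So we can define
\begin{equation*}
A_\bi(z)=A_{i_r}(z^{\beta_r})\cdots A_{i_1}(z^{\beta_1}):V(\mu)\to V(w\mu).
\end{equation*}
At the point \eqref{z} we have $z^{\beta_a}=q_{i_a}^{2y_a+m_a}$ with $y_a=\langle\beta_a^\vee,\nu+\rho\rangle$, so the factors are $A_{i_a}[y_a]$.

\begin{Proposition}[see \cite{EV}] \label{words}
$A_w(z):=A_\bi(z)$ depends only on $w$.
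\end{Proposition}

\begin{proof}
Let $\nu\gg0$ and $u\in V(\mu)$. The vector $F_w(\nu)v_\nu$ is singular and generates a Verma submodule $M^w\subset M_\nu$. We claim that the singular vector $F_w(\nu+\mu)\Phi^\nu(u)$ lies in $M^w\otimes V$, and that its coefficient of $F_w(\nu)v_\nu$ is $A_\bi(z)u$. By (F3) and density, this proves the proposition.

We use induction on $r$. Let $M$, $v$ and $\Phi\in M\otimes V$ be the Verma module, its generator and the singular vector obtained after $r-1$ steps. Put $i=i_r$, $m=m_r$ and $p=y_r-1=\langle h_i,\wt v\rangle$. The next generator is $F_i^{(p+1)}v$, and the next singular vector is $F_i^{(p+m+1)}\Phi$.

Both $E_i$ and $F_i$ act locally nilpotently on $(M/M^w)\otimes V$. The image of $\Phi$ there is killed by $E_i$ and has $h_i$-weight $p+m$, so it is killed by $F_i^{(p+m+1)}$. Hence $F_i^{(p+m+1)}\Phi\in M^w\otimes V$. Only the terms of $\Phi$ with first factor $F_i^{(j)}v$ contribute to the coefficient of $F_i^{(p+1)}v$. Their sum is killed by $E_i$, and the $j$ that occur are bounded independently of $\nu$. So Lemma \ref{rankone}(i) completes the induction.
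\end{proof}

\subsection{A weight preserving substitute for $A_{w_0}$}
Lemma \ref{gauss}(ii) is the recursion
\begin{equation} \label{recursion}
\Phi_0=1\otimes u, \qquad (1-g_\beta)\Phi_\beta=\sum_{0\leq\gamma<\beta}g_\gamma\,\cR_{\beta-\gamma}\Phi_\gamma .
\end{equation}
It expresses $\Phi^\nu(u)$ as a rational function of $z$, which is regular at every generic $\nu$.

\begin{Definition}
Define endomorphisms of $V(\mu)$, rational in $z$, by
\begin{equation*}
Q(z)u=\pi(\Phi^\nu(u)), \qquad N(z)=\omega^{-1}Q(z).
\end{equation*}
\end{Definition}

\begin{Proposition} \label{Nprop}
The operator $N(z)$ has the following properties.
\begin{enumerate}
\item[(i)] It is self-adjoint for the form on $V(\mu)$.
\item[(ii)] $N(z^{-1})N(z)=1$.
\item[(iii)] Its matrix in the canonical basis is invariant under $(q,z)\mapsto(q^{-1},z^{-1})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\nu$ be generic. Singular vectors are orthogonal to each $\operatorname{Im}F_i$, so
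\begin{equation*}
(\Phi^\nu(u_1),\Phi^\nu(u_2))=(\Phi^\nu(u_1),v_\nu\otimes Q(z)u_2)=(u_1,Q(z)u_2).
\end{equation*}
The left side is symmetric, which proves (i).

Put $\Phi=\Phi^\nu(u)$. For $f\otimes x$ in the $\beta$ summand of $\cY$, (F2) gives
\begin{equation*}
\pi(\cR(f\otimes x))=S(f)\Omega x=q^{c(\lambda)-c(\mu+\beta)}\pi(f\otimes x).
\end{equation*}
So applying $\pi$ to Lemma \ref{gauss}(ii) gives a second formula for $Q$:
\begin{equation} \label{second}
\omega^{-2}Q(z)u=\sum_\beta g_\beta\,q^{c(\mu)-c(\mu+\beta)}\pi(\Phi_\beta)=\sum_\beta q^{2(\beta,\nu')}\pi(\Phi_\beta).
\end{equation}

Define a map $\Psi$ from $\cY$ to the $\nu'+\mu$ weight space of $M_{\nu'}\otimes V$ by
\begin{equation*}
\Psi(f\otimes x)=q^{(\beta,\nu')}S(f)(v_{\nu'}\otimes x).
\end{equation*}
We have $q^{c(\nu'+\mu+\beta)-c(\nu'+\mu)}=g_\beta$, and $e(v_{\nu'}\otimes x)=q^{(\gamma,\nu')}v_{\nu'}\otimes ex$ for $e\in U^+_\gamma$. So by (F2),
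\begin{align*}
\Omega\Psi(f\otimes x)&=g_\beta\,q^{(\beta,\nu')}S(f)\,\Omega(v_{\nu'}\otimes x)\\
&=g_\beta\sum q^{(\beta+\wt r^+,\,\nu')}S(r^-f)(v_{\nu'}\otimes r^+x)=\Psi\cR G(f\otimes x).
\end{align*}
By Lemma \ref{gauss}(ii), $\Psi\Phi$ is fixed by $\Omega$, so it is singular by Lemma \ref{leading}. Its terms with $\beta>0$ lie in $\sum\operatorname{Im}F_i$, so $\pi(\Psi\Phi)=u$. By \eqref{coproduct}, the leading term of $S(f)(v_{\nu'}\otimes x)$ is $q^{(\beta,\nu')}S(f)x$. So $\lead(\Psi\Phi)=\omega^{-2}Q(z)u$ by \eqref{second}. Hence $\omega^{-2}Q(z^{-1})Q(z)u=u$, which is (ii).

Finally, by Lemma \ref{gauss}(i), \eqref{antipode} and \eqref{second},
\begin{equation*}
Q(z)\bar u=\sum_\beta g_\beta^{-1}q^{c(\mu+\beta)-c(\mu)}\,\overline{\pi(\Phi_\beta)}=\overline{\omega^{-2}Q(z)u}.
\end{equation*}
Since $\bar\omega=\omega^{-1}$, $N(z)$ commutes with the bar involution for each generic $\nu$. At these points, inverting $q$ also inverts $z$. So (iii) follows by density.
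\end{proof}

\begin{Proposition} \label{compare}
If $\g$ has finite type, then $A_{w_0}(z)=\xi N(z)$ on $V(\mu)$.
\end{Proposition}

\begin{proof}
Let $\nu\gg0$. For a reduced word $\bi$ of $w_0$, put $p_a=\langle\beta_a^\vee,\nu\rangle$ and $y'_a=\langle\beta_a^\vee,\nu'+\rho\rangle=-\langle\beta_a^\vee,\nu+\mu+\rho\rangle$. On the $\nu+\mu$ weight space of $V_\nu\otimes V$, consider
\begin{equation*}
D=A_{i_r}[y'_r]\cdots A_{i_1}[y'_1].
\end{equation*}
The factors are regular, since $y'_a<0$. By Proposition \ref{words}, applied to the irreducible summands of $V_\nu\otimes V$, $D$ does not depend on $\bi$. By \eqref{values} it kills $\operatorname{Im}F_{i_1}$, and $i_1$ can be any node. So, if $x_0$ is the image of $\Phi^\nu(u)$ in $V_\nu\otimes V$,
\begin{equation} \label{Deq}
Dx_0=D(v_\nu\otimes Q(z)u).
\end{equation}
Define extremal vectors of $V_\nu$ by $v_0=v_\nu$ and $v_a=F_{i_a}^{(p_a)}v_{a-1}$. On each side of \eqref{Deq}, we follow the coefficient of $v_a$ after $a$ factors of $D$ have been applied.

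On the left, $x_0$ is singular. So the successive vectors are the extremal vectors $x_a=F_{i_a}^{(p_a+m_a)}x_{a-1}$, and $E_{i_a}x_{a-1}=0$. There is a weight preserving projection of $V_\nu$ onto the $i_a$-string from $v_{a-1}$ to $v_a$ which commutes with $E_{i_a}$ and $F_{i_a}$. Applying it and Lemma \ref{rankone}(ii), we see that step $a$ changes the coefficient by $T_{i_a}$. So the coefficient of $v_r$ is $T_{w_0}u$.

On the right, the vector after $a$ steps lies in $U^+v_a\otimes V$. Indeed, $U^+v_a$ contains $v_{a-1}$, and is stable under $F_{i_a}$ because $F_{i_a}v_a=0$. The only weight of $U^+v_{a-1}$ on the line $\wt v_{a-1}+\bz\alpha_{i_a}$ is $\wt v_{a-1}$. So only the term with first factor $v_{a-1}$ contributes at step $a$, and by Lemma \ref{rankone}(iii) the coefficient changes by $A_{i_a}[y'_a]$. So the coefficient of $v_r$ is $A_{w_0}(z^{-1})Q(z)u$.

By \eqref{halftwist} we get $A_{w_0}(z^{-1})N(z)=\xi$. Now use Proposition \ref{Nprop}(ii).
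\end{proof}

We want to set $z=1$. In indefinite type $(\beta,\mu+\beta)$ can vanish, and then \eqref{recursion} has a vanishing denominator. The next lemma shows that $N$ still has a limit. Let $\Lambda=\bq(q)\cap\bz((q^{-1}))$.

\begin{Lemma} \label{regular}
The operator $N(t):=N(t,\ldots,t)$ is regular at $t=1$, and the matrix of $N(1)$ in the canonical basis has entries in $\Lambda$.
\end{Lemma}

\begin{proof}
By (F1) and (F5), each $\cR_\beta$ has coefficients in $\Lambda$ with respect to the canonical bases. So by \eqref{recursion}, each entry of $N(t)$ has the form $H/(H_1H_2)$. Here $H\in\Lambda[t^{\pm1}]$, $H_1$ is a product of factors $t^n-q^e$ with $n>0$ and $e\neq0$, and $H_2$ is a product of factors $t^n-1$ with $n>0$.

Specialize $q$ to any sufficiently large real number. By (F5) the form on $V(\mu)$ becomes positive definite. For $|t|=1$, Proposition \ref{Nprop} shows that the Hermitian adjoint of $N(t)$ is $N(t^{-1})=N(t)^{-1}$. So $N(t)$ is unitary wherever it is defined on the unit circle, and hence has no poles there.

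It follows that $H_2$ divides $H$ for all large real $q$, and therefore over $\bq(q)$. Since $H_2$ is monic with integer coefficients and constant term $\pm1$, the quotient lies in $\Lambda[t^{\pm1}]$. Finally, $H_1(1)$ is a unit of $\Lambda$.
\end{proof}

\section{Main Theorems} \label{main}

\begin{Theorem} \label{main1}
Let $\g$ be a symmetrizable Kac-Moody algebra and $V$ any integrable representation of $U_q(\g)$. Then $s_i\mapsto\sigma_i$ extends to an action $\sigma$ of $W$ on $V$. If $V=V_\lambda$, the stabilizer of each weight acts trivially on the corresponding weight space.
\end{Theorem}

\begin{proof}
We must prove \eqref{conj}. The nodes $i$ and $j$ generate a quantum group of finite type, over which $V$ is a sum of finite dimensional irreducible modules \cite[6.3.6]{L}. So we may assume that $\g$ has finite type and rank two, and that $V=V_\lambda$.

Let $\mu$ be dominant. Every factor of $A_\bi(z)$ is regular at $z=1$, because $m+2r>0$ in Definition \ref{Adef}. By \eqref{values}, $A_\bi(1)=\sigma_{i_r}\cdots\sigma_{i_1}$ on $V(\mu)$. Applying Proposition \ref{words} to the two reduced words for $w_0$, we find that $C=(\sigma_i\sigma_j)^{m_{ij}}$ is the identity on $V(\mu)$.

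Since $\sigma_iC\sigma_i=\sigma_jC\sigma_j=C^{-1}$, the fixed space of $C$ is stable under $\sigma_i$ and $\sigma_j$. It contains every dominant weight space, so it is all of $V$.

For the last claim let $\g$ be arbitrary. Each weight of $V_\lambda$ is conjugate to a unique dominant weight $\mu$, whose stabilizer is generated by the $s_i$ with $\langle h_i,\mu\rangle=0$ \cite[3.12, 11.2]{Kac}. By \eqref{sigma}, these act trivially on $V(\mu)$.
\end{proof}

\begin{Comment} \label{crystal}
On vectors of $h_i$-weight $m\geq0$, $\sigma_i$ is the $m$th power of the Kashiwara operator $\tilde f_i$. So $\sigma$ preserves $L(\lambda)$ and induces Kashiwara's action on $B(\lambda)$. It also commutes with the bar involution. Transporting the canonical bases of the dominant weight spaces by $\sigma$ gives a bar invariant basis of $V_\lambda$ which lifts $B(\lambda)$ and is permuted by $W$.
\end{Comment}

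\begin{Comment}
As noted in \cite{BGL}, the conjecture implies its analogue at $q=1$ for every Kac-Moody algebra, symmetrizable or not. So that analogue holds as well.
\end{Comment}

\begin{Definition}
Define $\iota:V_\lambda\to V_\lambda$ by $\iota(\sigma(w)u)=\sigma(w)N(1)u$, for $w\in W$ and $u$ of dominant weight.
\end{Definition}

This is well defined by Lemma \ref{regular} and Theorem \ref{main1}.

\begin{Theorem} \label{main2}
Let $\g$ be a symmetrizable Kac-Moody algebra and $\lambda$ a dominant weight.
\begin{enumerate}
\item[(i)] $\iota$ is a weight preserving linear involution of $V_\lambda$. It commutes with $W$ and with the bar involution.
\item[(ii)] $\iota$ preserves $L(\lambda)$ and permutes $B(\lambda)$ up to sign. So it induces an involution of $B(\lambda)$.
\item[(iii)] If $\g$ has finite type, then $\iota=\xi\circ\sigma(w_0)$, and no signs occur.
\item[(iv)] Fix $\beta\geq0$. For $\lambda\gg0$, the induced involution of $B(\lambda)_{\lambda-\beta}=B(\infty)_{-\beta}$ is Kashiwara's involution.
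\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Proposition \ref{Nprop} and the definition.

For (ii), Comment \ref{crystal} reduces us to a dominant weight space. There $\iota$ is a self-adjoint involution, hence an isometry. By (F5), $L(\lambda)$ is the set of $u$ for which $(u,u)$ is regular at $q=\infty$, so $\iota$ preserves it. By Lemma \ref{regular}, the matrix of $\iota$ then has entries in $\bz[[q^{-1}]]$. Its value at $q=\infty$ is an orthogonal integer matrix, that is, a signed permutation.

For (iii), set $z=1$ in Proposition \ref{compare} to get $\iota=\xi\sigma(w_0)$ on dominant weight spaces. Since $\xi\sigma_i\xi=\sigma_{i'}$, the operator $\xi\sigma(w_0)$ commutes with $W$, so the equality holds everywhere. Both factors permute $B(\lambda)$.

For (iv), put $\mu=\lambda-\beta$ and $t_i=q^{(\alpha_i,\mu)}$. For $0\leq\gamma\leq\beta$, identify $V_\lambda(\lambda-\gamma)$ with $U^-_{-\gamma}$. In the rest of the proof, a \emph{constant} is an element of $\bq(q)$ that does not depend on $\lambda$.

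At $z=1$ we have $g_\gamma=t^\gamma q^{(\gamma,\gamma)}$, which is not $1$ for $\gamma>0$. By \eqref{recursion}, $\Phi_\gamma=J_\gamma(1\otimes u)$, where $J_\gamma=\sum f_\gamma\otimes e_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$ is a rational function of the $t_i$. It is regular at $t=0$, with value $\cR_\gamma$. By \eqref{second} and \eqref{antipode}, there are constants $\kappa_\gamma$ such that
\begin{equation} \label{stable}
\iota(u)=\sum_{0\leq\gamma\leq\beta}\kappa_\gamma\,t^{\beta-\gamma}\sum f_\gamma^*\,(t^\gamma e_\gamma)\,u.
\end{equation}
In terms of Lusztig's skew derivations \cite[3.1.6]{L}, for $x\in U^-$,
\begin{equation*}
(q_i-q_i^{-1})E_ixv_\lambda=\big(K_i\,{}_ir(x)-r_i(x)K_i^{-1}\big)v_\lambda .
\end{equation*}
So $t_iE_i$ acts polynomially in $t$, and at $t=0$ it is $r_i$ times a constant depending only on $i$ and $\beta$. Hence \eqref{stable} is regular at $t=0$, and only the term $\gamma=\beta$ survives there.

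Up to a constant, $r_i$ is adjoint under Lusztig's form to right multiplication by the $i$th generator \cite[1.2.13]{L}. So for $e\in U^+_\beta$ and $x\in U^-_{-\beta}$, the value of $t^\beta exv_\lambda$ at $t=0$ is a fixed constant times $(e,x)v_\lambda$. By (F1), the value of \eqref{stable} at $t=0$ is therefore $x\mapsto\kappa x^*$ for a constant $\kappa$. Since $\iota^2=1$ identically in $t$, we have $\kappa=\pm1$.

Now substitute $t_i=q^{(\alpha_i,\mu)}$ with $\mu\gg0$. The matrix of $\iota$ in the canonical basis differs from that of $\pm*$ by terms which vanish at $q=0$. By (i) this matrix is invariant under $q\mapsto q^{-1}$, so its value at $q=\infty$ is also $\pm*$.
\end{proof}

By Theorem \ref{main1}, the cactus group action of \cite{BGL} factors through the reduced cactus group of \cite{H}. In rank two we can find its kernel exactly. For $\g$ of type $A_2$, $B_2$ or $G_2$, the cactus group is generated by involutions $\tau_1,\tau_2,\tau_I$, subject to $\tau_I\tau_i\tau_I=\tau_{i'}$. These act by $\sigma_1$, $\sigma_2$ and $\xi$.

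\begin{Corollary}
For these $\g$, the kernel of the action of the cactus group on $\bigoplus_\lambda V_\lambda$ is the cyclic group generated by $(\tau_1\tau_2)^{m_{12}}$.
\end{Corollary}

\begin{proof}
This subgroup is normal, and it acts trivially by Theorem \ref{main1}. The quotient is $W\times\bz/2$, with the second factor generated by $\tau_Iw_0$ and acting by $\iota$. An element acting trivially fixes all weights, so it lies in $\bz/2$. But $\iota\neq1$ by Theorem \ref{main2}(iv), since $*$ exchanges $F_1F_2$ and $F_2F_1$.
\end{proof}

\section{Future directions} \label{future}

We leave two questions open.

\begin{Question}
In infinite type we have not determined the signs in Theorem \ref{main2}(ii), and we have described the involution of $B(\lambda)$ combinatorially only in the stable range. Is there a description in general? Kamnitzer and Tingley \cite{KT1} showed that Kashiwara's involution can replace $\xi$ in the definition of the crystal commutor. Parts (iii) and (iv) of Theorem \ref{main2} suggest that it may do the same for $\iota$.
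\end{Question}

\begin{Question}
Restricting to Levi subalgebras gives an involution $\iota_J$ of $V_\lambda$ for every subdiagram $J$, whether or not $J$ has finite type. Together with $W$, these generate a group containing the image of the cactus group. What are its defining relations? We do not know whether the reduced cactus group acts faithfully on $\bigoplus_\lambda V_\lambda$ even for $\mathfrak{sl}_4$.
\end{Question}

\end{document}
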